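\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{An inhomogeneous integral equation for fluid inclusions in porous matrices with a controlled error at every state point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an integral equation for the spatial density distribution of a fluid in a given porous matrix, and bound its error at every temperature and chemical potential. The linear convolution in the Hypernetted Chain approach of Lomba, Bores and Kahl is replaced by a matrix-independent function of the density in a window of side $\ell$. The equation has exactly one solution, which a mixing iteration always finds. For any tolerance $\lambda\le1$ there is a matrix potential, nowhere more than $\lambda k_BT$ from the true one, whose exact density agrees with this solution in every square of side $\ell$. The mean absolute error is of order $1/(\lambda\ell)$, plus a grid term that can be made as small as desired. The constants depend neither on the matrix configuration nor on the sample size. The result covers Lennard-Jones (LJ) fluids and fluids with short range attraction and long range repulsion (SALR), in any dimension. We also derive two-sided bounds for the unperturbed matrix, and a bridge term that makes the convergence in $\ell$ exponential at low density. The work is analytic, and the cost of evaluating the closure grows exponentially with the size of the window.
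\end{abstract}

\maketitle

\section{Introduction}

How well a porous solid stores, separates or converts a fluid depends on where in the pores the molecules sit. The Replica Ornstein-Zernike (ROZ) equations\cite{MG,GS} average over matrix configurations and cannot give this information. Lomba, Bores and Kahl\cite{LBK} recovered it by inserting the ROZ fluid-fluid direct correlation function into the inhomogeneous Hypernetted Chain (HNC) equation of Beglov and Roux.\cite{BR} Their density maps for LJ and SALR fluids in a two-dimensional controlled pore glass compare well with simulation, and the method was later applied to argon in zeolites.\cite{LBSN} However, it offers no estimate of its error and no parameter with which to reduce it, and a solution is not known to exist at a general state point.

More elaborate closures are available. They include fundamental measure functionals,\cite{Ros,RMO} inhomogeneous pair equations\cite{BDT} and neural functionals,\cite{SHHS} which have recently reached three-dimensional porous solids.\cite{Cheng,BRM} Their accuracy at finite density rests on comparison with simulation. Rigorous results cover restricted regimes. The inhomogeneous virial series converges at small density,\cite{JKT} and a recursion for the density converges for repulsive fluids at small activity.\cite{MP} The local density approximation has been justified at all densities,\cite{JLM} but only for slowly varying profiles, which a matrix does not produce.

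The aim of this paper is an equation of the same one-body form as that of Ref.~\onlinecite{LBK} whose density map has a controlled error without any such restriction. The bound has to survive clustering, freezing and condensation. At a condensation transition an arbitrarily small change of the potential changes the exact density by a finite amount. We therefore prove that the computed map is close to the exact map of a matrix potential that is everywhere close to the given one. The estimate holds in every part of the sample, and it yields rigorous bounds for the given matrix as well. To our knowledge, no such guarantee has been obtained for any closure of finite range.

Several ingredients are known. The logarithm of a lattice partition function can be approximated by cutting the lattice into blocks,\cite{JS} and convex combinations of tractable subsystems give convex free energies.\cite{WJW} Density functionals built from clusters go back to Kikuchi\cite{Kik} and to Lafuente and Cuesta,\cite{LC} whose combination we use in the bridge term. An approximate tangent to a convex function is close to an exact tangent at a nearby point,\cite{BrR} a principle that Israel applied to lattice gases.\cite{Isr} Our bound on local particle numbers is a simple form of Ruelle's superstability estimate.\cite{Rue} The new step is a local inequality between the approximate and the exact density, Eq.~(\ref{key}), from which the error bounds at arbitrary state points follow.

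Section II specifies the model. Section III introduces the equation and derives the estimates that we need. The error bounds are proved and discussed in Section IV.

\section{The model}

The sample is a periodic cube $\Lambda$ of side $L$ in $d$ dimensions. Energies are measured in units of $k_BT=1/\beta$. The matrix enters only through its potential $V({\bf r})=\beta U_{01}({\bf r})$, which we take to be finite almost everywhere and bounded below. The pair potential $\phi(r)=\beta u_{11}(r)$ is continuous for $r>0$, vanishes for $r\ge R$, and satisfies $r^d\phi(r)\to+\infty$ as $r\to0$. The truncated and shifted LJ and SALR models of Ref.~\onlinecite{LBK} meet these conditions. Since their matrix disks do not overlap, one lower bound on $V$ serves for all configurations and all $L$.

The fluid is in grand canonical equilibrium at activity $z$, and $\rho[V]$ denotes its exact density. We fix a number $\bar z\ge e^2\sup ze^{-V}$. A potential $V'$ is called admissible if $V'-V$ is bounded and $ze^{-V'}\le\bar z$. In particular, any $V'$ with $|V'-V|\le2$ is admissible.

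We divide $\Lambda$ into cubic cells $x$ of side $a$, and enlarge $R$ if necessary so that $R=sa$ with $s$ an integer. Two cells do not interact if one of their coordinates differs by more than $s$. Let $A$ be the infimum of $\phi$ for two points in one cell. Let $m_{xy}$ be the supremum of $\max(-\phi,0)$ for points in cells $x$ and $y$, and put $m=\sum_{y\ne x}m_{xy}$. As $a\to0$, the product $a^dm$ stays bounded while $a^dA\to\infty$. We choose $a$ so small that
\begin{equation}
A\ge4m,\qquad A>0 .
\end{equation}
With $N_x$ particles in cell $x$, the energy is then at least $\sum_x[AN_x(N_x-1)-mN_x^2]/2\ge-m\sum_xN_x/2$, so the fluid is stable.

A \emph{region} $B$ is any union of cells, and $|B|$ is its volume. Its collar $\partial B$ consists of the cells outside $B$ that lie within $s$ steps, in every coordinate, of some cell of $B$. We write $\Omega_B[V]=-\ln\Xi_B[V]$ for the grand potential of the fluid confined to $B$.

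As in any numerical treatment, the closure is defined on a grid. Each cell is divided into $q$ equal cubic pixels $p$. The \emph{grid fluid} has at most one particle per cell, and its pair potential is evaluated at the pixel centers $[{\bf r}]$. The matrix potential is not discretized. It enters through the pixel activities
\[
\zeta_p=\int_p ze^{-V}d{\bf r},\qquad \sum_{p\subset x}\zeta_p\le\bar\zeta\equiv\bar za^d .
\]
A superscript g labels exact properties of the grid fluid. Our estimates involve the two constants
\begin{equation}
\kappa=\frac{4m}{a^d}+3\bar z,\qquad
\delta_0=\bar z^2\left(a^de^{4m-A}+\tfrac12e^{2m}\eta\right),
\label{const}
\end{equation}
where $\eta=\sup_{\bf r}\int|e^{-\phi({\bf r}-{\bf r}')}-e^{-\phi([{\bf r}]-[{\bf r}'])}|\,d{\bf r}'$. Because $e^{-\phi}$ is uniformly continuous, $\eta\to0$ as $q\to\infty$. Thus $\delta_0$ can be made arbitrarily small by choosing first $a$ and then $q$.

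\section{Theory}

\subsection{The HNC equation with a ROZ kernel}

We first show that the existing closure has a systematic error. This subsection is not used in the proofs.

The equation of Ref.~\onlinecite{LBK} can be written $\ln\rho+V={\rm const}+c_{11}*\rho$. The exact relation is $\ln\rho+V={\rm const}+f*\rho+O(\rho^2)$, with $f=e^{-\phi}-1$. Split the indirect correlation function $h_{11}-c_{11}$ into its replica part $t_b=h^r_{11}-c^r_{11}$ and a connected remainder $t_c$. The connected functions obey an ordinary Ornstein-Zernike equation, so $t_c=O(\rho_1)$, where $\rho_1$ is the mean fluid density. In contrast, $t_b$ contains chains of matrix particles and survives as $\rho_1\to0$. The HNC closure then gives
\[
c_{11}\to f+\Delta,\qquad \Delta=e^{-\phi}(e^{t_b}-1)-t_b .
\]
Unless $\Delta*e^{-V}$ happens to be constant, $\ln\rho$ is therefore wrong at first order in the fluid density. The term $\Delta$ is present even for an ideal gas.

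Replacing $c_{11}$ by $e^{-\phi+t_c}-1-t_c$, which tends to $f$, removes this defect at no extra cost. It does not control the error at finite density, and for that purpose we turn to a nonlinear closure.

\subsection{The window equation}

A state $\sigma$ of the grid fluid assigns to each cell either one of its pixels or no particle. Let $n_p\ge0$ be pixel occupation probabilities, with $n_x^0=1-\sum_{p\subset x}n_p\ge0$. We call $n$ interior if all these inequalities are strict. For a region $S$ with pair energy $H_S$, define
\begin{equation}
F_S(n)=\min_P\sum_\sigma P(\sigma)\left[H_S(\sigma)+\ln P(\sigma)\right],\qquad
G_S(n)=F_S(n)-\sum_{p\subset S}n_p\ln\zeta_p .
\end{equation}
The minimum runs over distributions $P$ of states in $S$ that have the occupations $n$.

All the energies are finite, so the usual facts about finite Gibbs distributions apply. The function $F_S$ is convex and continuous, and $\min_nG_S=\Omega^{\rm g}_S$. For interior $n$, the optimal $P$ is the Gibbs distribution with pixel activities $e^{\psi_p^S}$, where $\psi_p^S=\partial F_S/\partial n_p$. The Hessian of $F_S$ is the inverse of the covariance matrix of the occupation numbers.

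The one-body direct correlation function of $S$ is
\[
c_p^S(n)=\ln n_p-\psi_p^S(n).
\]
Let $U_p$ be the energy of a particle at $p\subset x$ with those in the other cells, and let $D<\infty$ be the largest possible value of $|U_p|$. We have $U_p\ge-m$ and $n_p=n_x^0e^{\psi_p^S}\langle e^{-U_p}\rangle$, where the average is conditioned on $x$ being empty. Hence
\begin{equation}
c_p^S\le m,\qquad |\psi_p^S-\ln(n_p/n_x^0)|\le D .
\label{apriori}
\end{equation}

A \emph{window} $W$ is any cube of $k^d$ cells, with side $\ell=ka>dR$. We choose $\ell$ so that $L/\ell$ is an integer no smaller than 2. Each pixel lies in $k^d$ windows. The equation that we propose is
\begin{equation}
\rho({\bf r})=z\exp\left[-V({\bf r})+\gamma_p(n)+b({\bf r})\right],\qquad {\bf r}\in p,
\label{IE}
\end{equation}
with the closure
\begin{equation}
\gamma_p(n)=k^{-d}\sum_{W\supset p}c_p^W(n),\qquad n_p=\int_p\rho\,d{\bf r},
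\label{closure}
\end{equation}
and $n$ interior. Up to translation, $c^W$ is a single function of finitely many local averages of $\rho$. It does not depend on the matrix, on $z$ or on $L$.

The \emph{basic equation} has $b=0$, and we denote its solution by $\tilde\rho[V]$. For any given $b$, the solution of Eq.~(\ref{IE}) is then $\tilde\rho[V-b]$.

The \emph{corrected equation} has a bridge term built from Kikuchi's combination\cite{Kik,LC}
\begin{equation}
\gamma_p^{K}(n)=\sum_{\nu\in\{0,1\}^d}(-1)^{\nu_1+\dots+\nu_d}\sum_{W_\nu\supset p}c_p^{W_\nu}(n),
\end{equation}
where $W_\nu$ runs over the boxes with sides of $k-\nu_1,\dots,k-\nu_d$ cells. On pixel $p$, we set $b$ equal to the point of the interval $[-dR/\ell,\,dR/\ell]$ nearest to $\gamma_p^K-\gamma_p$.

\subsection{Existence, uniqueness and iteration}

Define
\[
\mathcal G(n)=k^{-d}\sum_WG_W(n),\qquad
I(n)=\sum_pn_p\ln n_p+\sum_xn_x^0\ln n_x^0 .
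\]
Since $\partial\mathcal G/\partial n_p=\ln(n_p/\zeta_p)-\gamma_p$, the basic equation is equivalent to $\nabla\mathcal G=0$ together with $\rho=ze^{-V}n_p/\zeta_p$. By Eq.~(\ref{apriori}), $\mathcal G-I$ has a bounded gradient. The slope of $I$ is infinite at the boundary, so the minimum of $\mathcal G$ is interior.

Next, consider a sum $X=\sum_xX_x(\sigma_x)$ in a window with arbitrary activities. We claim that
\[
\alpha\sum_x{\rm Var}\,X_x\le{\rm Var}\,X\le k^d\sum_x{\rm Var}\,X_x,\qquad
\alpha=e^{-4D}(s+1)^{-d}.
\]
The upper bound is the Cauchy-Schwarz inequality. For the lower bound, color the cells by their coordinates modulo $s+1$. Cells of one color are independent once the other cells are fixed. The conditional law of a cell is at least $e^{-4D}$ times its marginal law, so its conditional variance is at least $e^{-4D}{\rm Var}\,X_x$. Averaging over the colors proves the claim.

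Inverting these inequalities between covariance matrices, and averaging over the windows, gives
\begin{equation}
k^{-d}\,\nabla^2I\le\nabla^2\mathcal G\le\alpha^{-1}\nabla^2I .
\label{hess}
\end{equation}
Thus $\mathcal G$ is strictly convex. \emph{The basic equation has exactly one solution}, given by the minimizer $\tilde n$ of $\mathcal G$.

The solution is found by the mixing iteration $n\to n^+$ defined by
\begin{equation}
\ln\frac{n_p^+}{n_x^{0+}}=\ln\frac{n_p}{n_x^0}+\alpha\ln\frac{\zeta_pe^{\gamma_p(n)}}{n_p},
\label{iter}
\end{equation}
that is, $\nabla I(n^+)=\nabla I(n)-\alpha\nabla\mathcal G(n)$. Its convergence follows from the standard argument for mirror descent.\cite{LFN} Let $\mathcal D(n',n)=I(n')-I(n)-\nabla I(n)\cdot(n'-n)$ be the relative entropy summed over cells. By Eq.~(\ref{hess}),
\begin{eqnarray*}
0\le\mathcal G(n^+)-\mathcal G(\tilde n)&\le&\nabla\mathcal G(n)\cdot(n^+-\tilde n)+\alpha^{-1}\mathcal D(n^+,n)-k^{-d}\mathcal D(\tilde n,n)\\
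&=&\alpha^{-1}\left[\mathcal D(\tilde n,n)-\mathcal D(\tilde n,n^+)\right]-k^{-d}\mathcal D(\tilde n,n).
\end{eqnarray*}
Each step therefore multiplies $\mathcal D(\tilde n,n)$ by at most $1-\alpha k^{-d}$. This holds from any interior starting point, and the factor is independent of $V$, $z$ and $L$.

The corrected equation also has a solution. The map that takes $b$ to $\tilde\rho[V-b]$, and then to the resulting bridge term, sends the cube $|b_p|\le dR/\ell$ continuously into itself, so Brouwer's theorem applies. We shall need uniqueness for this equation only at low density, where it is proved in Section IV.

\subsection{Two estimates for the exact fluid}

From here on all potentials are admissible. The first estimate bounds the cost of emptying a region $C\subset S$:
\begin{equation}
0\le\Omega_{S\setminus C}-\Omega_S\le\kappa|C| .
\label{void}
\end{equation}
It suffices to treat one cell $x$, for which the difference is $-\ln{\rm Prob}(N_x=0)\ge0$. Let $\xi$ be the partition function of $x$ in the field of the particles outside it. Let $U_x$ be the energy of the particles in $x$, with each other and with those outside. Then ${\rm Prob}(N_x=0)=\langle1/\xi\rangle$ and $\langle\xi e^{U_x}\rangle\le e^{\bar\zeta}$. Put $Q=\max_y\langle N_y^2\rangle$, which is finite by stability. Two uses of Jensen's inequality give
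\[
0\le-\ln{\rm Prob}(N_x=0)\le\langle\ln\xi\rangle\le\bar\zeta-\langle U_x\rangle
\le\bar\zeta-\tfrac12A\langle N_x(N_x-1)\rangle+mQ .
\]
Apply this at a cell where $Q$ is attained, using $N\le1+N^2/4$ and $m\le A/4$. The result is $Q\le4+8\bar\zeta/A$. For every cell, the right side is then at most $\bar\zeta+mQ\le4m+3\bar\zeta=\kappa a^d$. This proves Eq.~(\ref{void}).

The second estimate bounds the effect of the grid:
\begin{equation}
|\Omega_S-\Omega_S^{\rm g}|\le\delta_0|S| .
\label{grid}
\end{equation}
Let $\Xi^1_S\le\Xi_S$ be the partition function restricted to at most one particle per cell. In a general configuration, remove the contents of all the cells with $N_x\ge2$. The energy removed is at least the sum, over these cells, of
\[
\tfrac12AN_x(N_x-1)-mN_x-\tfrac12mN_x^2\ \ge\ (A/2-2m)N_x .
\]
With $v=\bar\zeta e^{2m-A/2}$, each such cell thus has total weight at most $e^v-1-v$. The remaining configuration is one of those counted in $\Xi_S^1$. Since $e^v-v\le e^{v^2}$, we obtain $\ln(\Xi_S/\Xi_S^1)\le v^2|S|/a^d$, which is the first term of $\delta_0|S|$.

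Keeping single occupancy, now interpolate linearly between the true pair Boltzmann factor and its grid version. Differentiation with respect to the interpolation parameter singles out one pair of particles. Each of the two has a Boltzmann factor of at most $e^m$ with all the remaining particles. The derivative of $\ln\Xi$ is therefore at most $\frac12\bar z^2e^{2m}\eta|S|$ in absolute value. This is the second term, and Eq.~(\ref{grid}) follows.

\subsection{Comparison of the approximate and exact densities}

Let $n^C$ be obtained from $n$ by emptying the cells of $C$. Then
\begin{equation}
G_S(n^C)\le G_S(n)+\kappa|C\cap S|,\qquad
\mathcal G(n^C)\le\mathcal G(n)+\kappa|C| .
\label{erase}
\end{equation}
To see this, take the optimal $P$ for $n$. Entropy is subadditive, and removing a particle raises the energy by at most $m$. Hence $G_S(n)-G_S(n^C)$ is at least the sum over the emptied cells of
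\[
n_x^0\ln n_x^0+\sum_{p\subset x}n_p\ln\frac{n_p}{\zeta_pe^m}\ \ge\ -\ln(1+\bar\zeta e^m)\ \ge\ -\kappa a^d .
\]
Averaging over windows gives the second inequality in Eq.~(\ref{erase}). We also note that $G_S$ and $\mathcal G$ are additive for occupations supported on regions that do not interact. One direction is again subadditivity, and the other follows by taking a product distribution.

Let $\mathcal G_B^{\min}$ be the minimum of $\mathcal G$ over occupations that vanish outside $B$. We claim that
\begin{equation}
|\mathcal G_B^{\min}-\Omega_B|\le\delta|B|,\qquad \delta=\delta_0+d\kappa R/\ell .
\label{sandwich}
\end{equation}
The windows form $k^d$ tilings of $\Lambda$, and $\mathcal G$ is the average over these tilings of $\sum_WG_W$. For one tiling, let $C$ consist of the last $s$ layers of cells of each window, in each coordinate direction. Any interacting pair of cells in different windows has a member in $C$. For $n$ vanishing outside $B$, we then have
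\[
G_B(n^C)-\kappa|C\cap B|\ \le\ \sum_WG_W(n)\ \le\ G_B(n)+\kappa|C\cap B| .
\]
The left inequality follows from Eq.~(\ref{erase}) and additivity. For the right one, use the marginals of the optimal $P$ for $G_B(n)$ as trial distributions in the windows. Entropy is subadditive, and the energy between windows is at least $-m$ per cell of $C\cap B$. Each cell belongs to $C$ for a fraction at most $ds/k=dR/\ell$ of the tilings. Averaging, minimizing over $n$ and using Eq.~(\ref{grid}) gives Eq.~(\ref{sandwich}).

We can now prove the central inequality. For any two admissible potentials $V_1$ and $V_2$, and every region $B$,
\begin{equation}
\int_B(V_2-V_1)\left(\rho[V_2]-\tilde\rho[V_1]\right)d{\bf r}\ \le\ \mathcal E(B)\equiv2\delta|B|+2\kappa|\partial B| .
\label{key}
\end{equation}
Let $O$ be the complement of $B\cup\partial B$, so that $O$ does not interact with $B$. Let $V_3$ equal $V_1$ in $B$ and $V_2$ elsewhere. Jensen's inequality for the ratio $\Xi_\Lambda[V_3]/\Xi_\Lambda[V_2]$ gives
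\begin{equation}
\int_B(V_2-V_1)\rho[V_2]\,d{\bf r}\le\Omega_\Lambda[V_2]-\Omega_\Lambda[V_3]
\le\Omega_B[V_2]-\Omega_B[V_1]+\kappa|\partial B| .
\label{half1}
\end{equation}
In the second step we applied Eq.~(\ref{void}) with $C=\partial B$, and the term $\Omega_O[V_2]$ cancelled.

For the approximate density, let $\mathcal G_1$ and $\mathcal G_2$ be the functionals for $V_1$ and $V_2$, and let $\tilde n$ minimize $\mathcal G_1$. For any $n'$ supported in $B$, additivity, Eq.~(\ref{erase}) and the minimality of $\tilde n$ give
\[
\mathcal G_1(\tilde n|_B)+\mathcal G_1(\tilde n|_O)\le\mathcal G_1(\tilde n)+\kappa|\partial B|
\le\mathcal G_1(n')+\mathcal G_1(\tilde n|_O)+\kappa|\partial B| .
\]
By Eq.~(\ref{sandwich}), it follows that $\mathcal G_1(\tilde n|_B)\le\Omega_B[V_1]+\delta|B|+\kappa|\partial B|$. Within a pixel $\tilde\rho[V_1]$ is proportional to $e^{-V_1}$, so Jensen's inequality gives
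\[
\tilde n_p\ln\frac{\zeta_p[V_1]}{\zeta_p[V_2]}\le\int_p(V_2-V_1)\tilde\rho[V_1]\,d{\bf r}.
\]
Using Eq.~(\ref{sandwich}) once more, we arrive at
\begin{equation}
\Omega_B[V_2]-\delta|B|\le\mathcal G_2(\tilde n|_B)
\le\Omega_B[V_1]+\delta|B|+\kappa|\partial B|+\int_B(V_2-V_1)\tilde\rho[V_1]\,d{\bf r}.
\label{half2}
\end{equation}
The sum of Eqs.~(\ref{half1}) and (\ref{half2}) is Eq.~(\ref{key}).

\section{Results}

Our main result concerns the full density map, and it holds at every temperature and activity.

\medskip
\noindent\textbf{Result 1.} \emph{For each $0<\lambda\le1$ there is a potential $V'$, with $|V'-V|\le\lambda$ everywhere, such that for all regions $B$ simultaneously}
\begin{equation}
\int_B\left|\tilde\rho[V]-\rho[V']\right|d{\bf r}\ \le\ \frac2\lambda\left(\delta|B|+\kappa|\partial B|\right).
\label{main}
\end{equation}
\emph{The same bound holds, with $|V'-V|\le\lambda+\lambda_0$, for any solution of Eq.~(\ref{IE}) with $|b|\le\lambda_0\le1$. This includes every solution of the corrected equation, with $\lambda_0=dR/\ell$.}
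\medskip

To prove it, write $\tilde\rho=\tilde\rho[V]$ and minimize
\[
\Psi(g)=\ln\Xi_\Lambda[V+g]+\int_\Lambda g\tilde\rho\,d{\bf r}
\]
over the functions with $|g|\le\lambda$. This set is weakly compact in $L^2(\Lambda)$. On it $\Psi$ is convex and, by dominated convergence, continuous in the $L^2$ norm. A minimizer $g$ therefore exists, and we put $V'=V+g$.

The functional derivative of $\Psi$ is $\tilde\rho-\rho[V']$. Minimality forces $g=\lambda$ where $\rho[V']>\tilde\rho$, and $g=-\lambda$ where $\rho[V']<\tilde\rho$. Thus, almost everywhere,
\[
(V'-V)(\rho[V']-\tilde\rho)=\lambda\,|\rho[V']-\tilde\rho| .
\]
Equation~(\ref{key}) now gives Eq.~(\ref{main}). For the last assertion, repeat the argument with $V-b$ in place of $V$. This completes the proof.

In two dimensions, a square of side $\ell$ has $|\partial B|\le8R\ell$. In \emph{every} such square, therefore,
\begin{equation}
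\frac1{\ell^2}\int_B\left|\tilde\rho[V]-\rho[V']\right|d{\bf r}\ \le\ \frac2\lambda\left(\delta_0+\frac{10\kappa R}\ell\right).
\label{main2}
\end{equation}
The absolute value is inside the integral, so the structure within the square is controlled as well as its mean density. Both $\lambda$ and the right side can be made as small as desired by choosing $a$, $q$ and $\ell$ in that order. The choice depends only on $\phi$ and $\bar z$.

For the LJ fluid, for example, $A\propto a^{-12}$ and $\kappa=O(a^{-4})$ as $a\to0$. Taking $a\propto(\ln\ell)^{-1/12}$ and $q$ large gives $\delta_0=O(1/\ell)$. The whole right side of Eq.~(\ref{main2}) is then $O[(\ln\ell)^{1/3}/(\lambda\ell)]$. For the SALR fluid, whose core varies as $r^{-20}$, the exponent $1/3$ becomes $1/5$.

The freedom in $b$ has a practical use. Suppose that $c^W$ is replaced by a table or a neural network with error at most $\lambda_0\le1$, or that the iteration stops with a residual of that size. The error then acts as a term $b$, and it simply adds to the tolerance. It is not amplified, however large the sample or its compressibility.

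Some tolerance in $V$ is unavoidable. If the exact density jumps in the limit of large samples, no approximation that is continuous in $z$, uniformly in $L$, can follow it. We can nevertheless bound properties of the given matrix.

\medskip
\noindent\textbf{Result 2.} \emph{Let $w$ vanish outside a region $B$, with $|w|\le1$, and let $0<\lambda\le1$. Then}
\begin{equation}
\int w\,\tilde\rho[V+\lambda w]\,d{\bf r}-\frac{\mathcal E(B)}\lambda\ \le\ \int w\,\rho[V]\,d{\bf r}\ \le\ \int w\,\tilde\rho[V-\lambda w]\,d{\bf r}+\frac{\mathcal E(B)}\lambda .
\label{bracket}
\end{equation}
\medskip

This is Eq.~(\ref{key}) with $V_1=V\pm\lambda w$ and $V_2=V$. Two solutions of the basic equation thus enclose the exact adsorption in any region. If $w$ is a scaled sum of annuli around the matrix particles, they enclose the corresponding bin of $\rho_1g_{01}(r)$.

The choice $w=1$, $B=\Lambda$ encloses the adsorption isotherm. By convexity the computed mean density increases with $\ln z$, and it never exceeds $a^{-d}$. The width of the enclosure, integrated over a unit interval of $\ln z$, is therefore at most $2\lambda a^{-d}+4\delta/\lambda$. The isotherm converges in the mean even across a phase transition.

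Away from transitions, the map for the given matrix converges too. Suppose that for all potentials within $\lambda$ of $V$ the exact correlations satisfy
\[
\frac1{|B|}\int_Bd{\bf r}\,\rho({\bf r})\left[1+\int_\Lambda d{\bf r}'\rho({\bf r}')\,|h({\bf r},{\bf r}')|\right]\le\chi,
\]
where $h$ is the inhomogeneous total correlation function. Integrating the linear response from $V$ to $V'$ and using Eq.~(\ref{main}) gives
\begin{equation}
\frac1{|B|}\int_B\left|\tilde\rho[V]-\rho[V]\right|d{\bf r}\ \le\ \chi\lambda+\frac{\mathcal E(B)}{\lambda|B|}.
\end{equation}
If $\chi$ stays bounded, the choice $\lambda\propto\ell^{-1/2}$ makes the LJ and SALR errors in every square of order $\ell^{-1/2}$, up to logarithms.

At low density the corrected equation does much better. Here we use the convergence theorem for the inhomogeneous virial series in Section 3 of Ref.~\onlinecite{JKT}. For the grid fluid it provides a number $0<n_*\le1$, depending only on $m$, $s$ and $d$, with the following property. If $\sum_{p\subset x}n_p\le n_*$ in every cell, then in any region $S$
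\begin{equation}
c_p^S(n)=\sum_{j\ge1}\frac1{j!}\sum_{p_1,\dots,p_j\subset S}M_j(p,p_1,\dots,p_j)\,n_{p_1}\cdots n_{p_j},
\label{virial}
\end{equation}
and the absolute values of the terms sum to at most 1. The coefficient $M_j$ is the sum of the two-connected Mayer graphs on its $j+1$ arguments.

\medskip
\noindent\textbf{Result 3.} \emph{If $\tau\equiv\bar\zeta e^{m+1}/n_*\le1/2$, the corrected equation has exactly one solution $\rho$. At every point,}
\begin{equation}
\left|\ln(\rho/\rho^{\rm g}[V])\right|\le2\tau^{\ell/R}.
\label{expo}
\end{equation}
\medskip

For the proof, write $n_p=\zeta_pe^{y_p}$. By Eq.~(\ref{apriori}), the exact grid density and all solutions lie in the convex set $y_p\le m+1$. On this set each cell occupation is at most $\tau n_*$. The terms of order $j$ in Eq.~(\ref{virial}) are then bounded in total by $\tau^jT_j$, with $T_j\ge0$ and $\sum_jT_j\le1$.

Consider a term of order $j$ whose arguments fit into a window, and let their bounding box have sides of $X_1,\dots,X_d$ cells. The graphs are connected, so $X_i-1\le js$. The box lies in $\prod_i(k-\nu_i-X_i+1)$ of the boxes $W_\nu$. The term therefore has weight $1$ in $\gamma^K$, and weight $\prod_i[1-(X_i-1)/k]\ge1-djs/k$ in $\gamma$. A term that fits into no window has weight zero in both, and its order is at least $k/s=\ell/R$. Since $j\tau^j\le1/2$, we find
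\[
|\gamma^K_p-\gamma_p|\le\frac{dR}{2\ell},\qquad |\gamma_p^K-c_p^\Lambda|\le\tau^{\ell/R}.
\]
By the first bound the limit on $b$ is never reached, so the corrected equation reads $y=\gamma^K(\zeta e^y)$. The exact grid density satisfies $y=c^\Lambda(\zeta e^y)$. Both maps send the convex set into itself. Differentiating the series shows that both have Lipschitz constant at most $\max_jj\tau^j\le1/2$ in the maximum norm. The fixed points are therefore unique, and they differ by at most $2\tau^{\ell/R}$. This proves Eq.~(\ref{expo}), and shows that direct iteration converges in this regime.

On a given grid, the corrected equation thus has a relative error of order $z^{\ell/R}$, where the HNC equation with a ROZ kernel has one of order $z$. It reproduces the virial series\cite{JKT} to any prescribed order, and it keeps the guarantee of Result 1 where that series diverges. It needs no matrix-matrix correlations, whose limited availability affected the calculations of Ref.~\onlinecite{LBK}.

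These gains have a price. One step of Eq.~(\ref{iter}) costs a time proportional to the sample volume, but a direct evaluation of $c^W$ involves $(1+q)^{k^d}$ states. The constants $\kappa$, $\delta_0$ and $\alpha$ are worst-case values. For $R$ of ten particle diameters, Eq.~(\ref{main2}) is informative only for windows much larger than the samples simulated in Ref.~\onlinecite{LBK}. We have performed no numerical calculations, and we do not claim that an affordable window is more accurate than the HNC map at the states studied there. Our estimates refer to the grand canonical ensemble.

In summary, the density distribution of a fluid in a given porous matrix can be obtained from a one-body integral equation with a closure of finite range that does not depend on the matrix. The equation is solvable at every state point. Up to an arbitrarily small tolerance in the matrix potential, its error vanishes throughout the sample as the grid is refined and the window grows. Since errors in the closure only add to that tolerance, a natural next step is to learn $c^W$ from simulations of a single window and to test the equation on controlled pore glasses.

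\end{document}
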